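\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue}

\newcommand{\VV}{\mathbb{V}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\mipo}{\operatorname{MiPo}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}_{L_\theta}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Hfour}{\textup{(H4)}}
\newcommand{\Loc}{\textup{(Loc)}}
\newcommand{\TPtwo}{$\mathrm{TP}_2$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
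\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}

\title{Generic Vector Space Endomorphisms in the o-Minimal Case:\\ A Short Proof of the Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $T$ be an o-minimal expansion of the theory of ordered groups that defines an infinite vector space. Chini studied the model companion obtained by adding a generic endomorphism subject to non-trivial constraints. He showed that for linear $T$ it is distal, with an explicit dp-rank, and that for non-linear $T$ satisfying a condition \Hfour{} it has \TPtwo{} and SOP and is NATP. He also determined when algebraic closure has the exchange property. We give a short proof of this theorem, in which two counting arguments replace the Peterzil--Starchenko trichotomy and the structure theory of definable groups. As in the original, the NATP clause is quoted from an earlier preservation theorem. We also prove that \Hfour{} is necessary for the model companion to exist, as Chini conjectured.
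\end{abstract}

\tableofcontents

\section{Introduction}

This paper follows on from Chini's series \cite{Chi25,Chi25b,Chi26,Chi26b,Chi26c} on vector spaces with a generic endomorphism; the origins of the construction are explained in \cite{Chi25}. Our aim is a short proof of the main theorem of \cite{Chi26c}, which treats the construction over o-minimal expansions of ordered groups.

A densely ordered structure is \emph{o-minimal} if its definable subsets of the line are finite unions of points and intervals \cite{Dri98}. The o-minimal expansions of ordered groups fall into two classes. In the \emph{linear} ones, all definable functions are piecewise affine, and Loveys and Peterzil \cite{LP93} showed that these are essentially reducts of ordered vector spaces. All others define a real closed field, by the trichotomy theorem of Peterzil and Starchenko \cite{PS98}.

We next recall the earlier work. Suppose that a model-complete theory $T$ defines an infinite $K$-vector space $\VV$. In \cite{Chi25}, Chini formed the theory $T^C_\theta$ of an endomorphism $\theta$ of $\VV$ obeying constraints $C$ on the kernels of polynomials in $\theta$. He proved that it has a model companion $T\theta^C$ under a definability condition \Hfour{} that goes back to d'Elb\'ee \cite{dEl21}, and he introduced a commutative $K$-algebra $R_C$ of endomorphisms definable from $\theta$. Definable sets and algebraic closure are described in \cite{Chi25b}, reducts in \cite{Chi26}, and preservation of NATP (absence of the antichain tree property) is proved in \cite{Chi26b}. The main result of \cite{Chi26c} is the following, where $\GG$ is the $K$-vector space of germs at $0$ of $\varnothing$-definable partial endomorphisms of the group $\VV$.

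\begin{theoremi}[Chini]\label{thmA}
Let $T$ be a complete, model-complete, o-minimal expansion of the theory of ordered groups, and let $C$ be non-trivial. Exactly one of the following cases occurs.
\begin{enumerate}[(i)]
\item $T$ is linear. Then $T$ satisfies \Hfour{} (Lemma \ref{lem_h4}), and:
\begin{enumerate}[(a)]
\item The group $\VV$ is $\varnothing$-definably isomorphic to $(M^d,+)$, where $d=\dim\VV$ (Theorem \ref{thm_group}).
\item $T\theta^C$ is distal and NIP (Theorems \ref{thm_distal} and \ref{thm_dp}).
\item The dp-rank of $T\theta^C$ is $\dim_K R_C$ if $\dim_K\GG=1$, and is $\max\{\aleph_0,\dim_K\GG,\dim_K R_C\}$ otherwise (Theorem \ref{thm_dp}).
\item $\acl$ has the exchange property exactly when $\dim_K\GG=1$ and $R_C$ is a field (Theorem \ref{thm_exlin}).
\end{enumerate}
\item $T$ is non-linear and satisfies \Hfour{}. Then:
\begin{enumerate}[(a)]
\item $T\theta^C$ has \TPtwo{} and SOP, and is NATP (Section \ref{sec_neo}).
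\item The exchange property fails for $\acl$ (Theorem \ref{thm_exnonlin}).
\end{enumerate}
\item $T$ is non-linear and \Hfour{} fails.
\end{enumerate}
\end{theoremi}

\noindent Chini conjectured that there is no model companion in case (iii). Building on work of Block Gorman \cite{Blo23}, he proved this when $K=\QQ$ and $\VV$ is an interval with continuous operations \cite[Theorem B]{Chi26c}. Our method gives the general statement.

\begin{theoremi}[Theorem \ref{thm_nec}]\label{thmB}
For $T$ and $C$ as in Theorem \ref{thmA}, condition \Hfour{} is necessary as well as sufficient for $T^C_\theta$ to have a model companion.
\end{theoremi}

\noindent The proof of Theorem \ref{thmA} is shorter than the original for three reasons.

First, the non-linear case needs no geometry of $\VV$. In \cite{Chi26c}, a definable field and the manifold topology of $\VV$ are used to construct nowhere locally linear functions on $\VV$, and linear dependencies are then excluded by solving functional equations. We only produce more than $|K|+\aleph_0$ vectors in one definable family that are \emph{distinct} modulo the base model. Infinitely many of them must be linearly independent, and this one sequence gives both \TPtwo{} and the failure of exchange.

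Second, (i)(a) has a direct proof. Up to a set of smaller dimension, the group is a finite union of convex pieces. A count on a grid shows that one piece contains a translate of every finite set, and differences within that piece define the isomorphism. This replaces the structure theorems of \cite{EE09,ES07}, as well as a separate argument for removing parameters.

Third, we work with $\theta$ through a single extension lemma for $R_C$-modules. Neither the explicit axioms of $T\theta^C$ nor normal forms in $R_C$ appear.

Besides standard o-minimality and model theory, we quote four results, all stated below: the existence theorem of \cite{Chi25} together with a basic property of existentially closed models, the Loveys--Peterzil theorem, the subadditivity of dp-rank, and the preservation of NATP. The NATP clause of (ii)(a) is a direct application of \cite{Chi26b}, here as in \cite{Chi26c}, and we offer no new proof of it. No result of \cite{Chi26c} is used. We do keep several of its ideas, namely the shape of the formula with \TPtwo{}, the use of monotonicity for distality, and the tree of words for the dp-rank. Further debts are noted where they arise.

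\section{Preliminary Results}

\subsection{The setting}

Throughout, $T$ is an $L$-theory as in Theorem \ref{thmA}, and $\VV$ is an infinite $K$-vector space whose domain and operations are $\varnothing$-definable in $T$. We put $d=\dim\VV$ and write $\VV^\mm$ for the vector space in a model $\mm$. Unless we say otherwise, ``definable'' means $L$-definable with parameters, and $\dcl$ is computed in $L$. We put $L_\theta=L\cup\{\theta\}$, and endomorphisms of $\VV$ are extended by zero outside $\VV$.

A \emph{kernel configuration} $C$ assigns a value $C(f)\in\NN\cup\{\infty\}$ to each monic irreducible $f\in K[X]$, and is declared either algebraic or transcendental. We also write $f$ for the endomorphism $f(\theta)$. If $C$ is algebraic, then $\mipo(C)=\prod_f f^{C(f)}$ must be a non-constant polynomial, and a \emph{$C$-endomorphism} is one annihilated by $\mipo(C)$. If $C$ is transcendental, a $C$-endomorphism is one with $\Ker f^{n}=\Ker f^{n+1}$ whenever $n=C(f)<\infty$. The inductive theory $T^C_\theta$ adds to $T$ that $\theta$ is a $C$-endomorphism of $\VV$. We always assume that $C$ is \emph{non-trivial}, that is, not algebraic with $\deg\mipo(C)=1$. A $C$-endomorphism is \emph{image-complete} if $\Image f^n=\Image f^{n+1}$ whenever $n=C(f)<\infty$.

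\begin{definition}
A \emph{hyperplane} in $\VV^n$ is the solution set of an equation $\lambda\cdot x:=\sum_i\lambda_ix_i=v$, where $\lambda\in K^n\setminus\{0\}$ and $v\in\VV$. A definable subset of $\VV^n$ is \emph{free} if no finite union of hyperplanes covers it. The theory $T$ satisfies \Hfour{} if, for each $L$-formula $\psi(x;w)$ with $x$ ranging over $\VV^n$, some $L$-formula $\sigma(w)$ expresses in every model that $\psi(x;w)$ is free.
\end{definition}

\noindent By compactness, a set defined in $\mm$ is free if and only if, in some elementary extension, it contains a tuple that is linearly independent over $\VV^\mm$.

\begin{fact}[{\cite[Corollary 3.13 and Theorem 3.39]{Chi25}}]\label{fact_exist}
Existentially closed models of $T^C_\theta$ are image-complete. If $T$ satisfies \Hfour{}, then $T^C_\theta$ has a model companion.
\end{fact}

\subsection{The ring \texorpdfstring{$R_C$}{RC}}

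Let $\theta$ be image-complete on a space $V$, and let $n=C(f)<\infty$. Then $V=\Ker f^n\oplus\Image f^n$, and $f$ is bijective on the second summand. Let $f^\#$ be zero on the first summand and inverse to $f$ on the second; this is the Drazin inverse of $f$. The ring $R=R_C$ is the commutative $K$-algebra generated by $\theta$ and the $f^\#$, where two expressions are identified if they agree on all image-complete spaces. This is the ring of \cite[Theorem 3.18]{Chi25}, since the projections and pseudo-inverses listed there are products of the elements $ff^\#$ and $f^\#$. Testing on $K[X]/(\mipo(C))$ or on $K(X)$ shows that $\theta\notin K$.

\emph{Image-complete spaces are the same as $R$-modules.} Indeed, the identities $f^{n+1}f^\#=f^n$ and $f(f^\#)^2=f^\#$ hold in $R$, and $\mipo(C)$ vanishes in $R$ if $C$ is algebraic. In any $R$-module, the first identity shows that $f^n$ and $f^{n+1}$ have the same kernel and image, and that $f^\#$ inverts $f$ on that image. The second gives $f^\#=(f^\#)^{n+1}f^n$, so $f^\#$ vanishes on that kernel. Finally, a linear map commuting with $\theta$ preserves both summands, and is therefore $R$-linear.

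\subsection{Existentially closed models}

In this subsection we assume only that the model companion $T\theta^C$ exists. All $R$-module structures are understood to extend the given multiplication by $K$.

\begin{lemma}[Extension Lemma]\label{lem_ext}
Let $\nn\models T$, and let a subspace $W\leq\VV^\nn$ carry an $R$-module structure.
\begin{enumerate}[(i)]
\item If $|\VV^\nn|>|W|+|R|+\aleph_0$, then the module structure extends to $\VV^\nn$.
\item There is $(\nn^*,\theta)\models T\theta^C$ with $\nn\prec\nn^*$ such that $W$ is a submodule of $\VV^{\nn^*}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), a complement of $W$ has infinite dimension $\mu\geq\dim_KR$, so it is $K$-isomorphic to the free $R$-module of rank $\mu$. For (ii), enlarge $\nn$ until (i) applies. This gives an image-complete model of $T^C_\theta$, which we embed in a model of $T\theta^C$. The embedding is $R$-linear by the preceding subsection, and $L$-elementary because $T$ is model-complete.
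\end{proof}

\noindent If $W$ contains $\VV^\mm$ as a submodule, where $(\mm,\theta)\models T\theta^C$ and $\mm\prec\nn$, then model completeness gives $(\mm,\theta)\prec(\nn^*,\theta)$. The next statement is an infinitary form of a lemma in \cite[Section 2]{Chi26c}. We will mostly apply it with $\mathcal S=\{\theta\}$.

\begin{corollary}\label{cor_gen}
Let $(\mm,\theta)\models T\theta^C$ and $\mm\prec\nn$, and let $\mathcal S\subseteq R$ be $K$-linearly independent over $K\cdot1$. Suppose that the vectors $u_i,v_{i,r}\in\VV^\nn$ $(i\in I,\ r\in\mathcal S)$ are linearly independent over $\VV^\mm$. Then there is $(\nn^*,\theta)\succ(\mm,\theta)$ with $\nn\prec\nn^*$ in which $r(u_i)=v_{i,r}$ for all $i$ and $r$.
\end{corollary}
\begin{proof}
After enlarging $\nn$, the set $\mathcal S$ and the family of vectors, we may assume that $\{1\}\cup\mathcal S$ is a basis of $R$. For each $i$, the assignment $1\mapsto u_i$, $r\mapsto v_{i,r}$ identifies $R$ with a subspace of $\VV^\nn$. Apply Lemma \ref{lem_ext} to the direct sum of $\VV^\mm$ and these copies of $R$.
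\end{proof}

\noindent By a \emph{term} we mean a composition of $\varnothing$-definable functions of $T$ and coordinates of the maps $r\in R$. Let $\cl(A)$ be the set of values of terms at tuples from $A$. The following is proved in \cite[Theorems 4.10 and 4.16]{Chi25b}; we include the standard amalgamation argument.

\begin{lemma}\label{lem_qe}
Modulo $T\theta^C$, each formula is equivalent to one of the form $\varphi(t(x))$, where $\varphi$ is an $L$-formula and $t$ is a tuple of terms. Moreover, $\acl=\cl$.
\end{lemma}
\begin{proof}
Suppose that tuples $a_1,a_2$ in models $(\mm_1,\theta),(\mm_2,\theta)$ satisfy the same formulas of this form. The map $t(a_1)\mapsto t(a_2)$ is $L$-elementary and commutes with $R$, so we may identify $\cl(a_1)$ and $\cl(a_2)$ with one set $A$. Since $A$ is algebraically closed in $L$, we can embed $\mm_1$ and $\mm_2$ elementarily over $A$ in some $\nn\models T$ with $M_1\cap M_2=A$. Then $\VV^{\mm_1}\cap\VV^{\mm_2}$ is a common submodule, so the two module structures extend to $\VV^{\mm_1}+\VV^{\mm_2}$. Lemma \ref{lem_ext} now gives a common elementary extension of $(\mm_1,\theta)$ and $(\mm_2,\theta)$. Hence $a_1$ and $a_2$ have the same type, and the first claim follows by compactness. Applied to two copies of one model, the construction gives $\acl(A)\subseteq M_1\cap M_2=A$.
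\end{proof}

\begin{observation}\label{obs_ex}
Let $(\mm,\theta)\prec(\nn,\theta)$, $B\subseteq M$ and $y\in N\setminus M$. If some $a\in M$ lies in $\acl(By)\setminus\acl(B)$, then exchange fails, because $\acl(Ba)\subseteq M$.
\end{observation}

\section{o-Minimal Preliminaries}

\subsection{Cells and Dimension}

We freely use the monotonicity theorem, cell decomposition, dimension, definable choice, and the definable connectedness of cells and their products \cite{Dri98}. The group $(M,+)$ is an ordered $\QQ$-vector space. A point of $M^n$ is \emph{generic over $A$} if its coordinates are $\dcl$-independent over $A$. An $A$-definable function that is defined at such a point is defined and continuous near it. Each $A$-definable cell of dimension $k$ is the image of an open cell in $M^k$ under an $A$-definable bijection. In this section we work in a sufficiently saturated model.

\subsection{Linear Structures}

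A map $f$ between subsets of abelian groups is \emph{affine} if $f(x)-f(y)$ depends only on $x-y$, or equivalently, if $f(x)+f(y)$ depends only on $x+y$. These maps are called linear in \cite{Chi26c}, and Freiman homomorphisms in additive combinatorics. They are closed under composition and send arithmetic progressions to arithmetic progressions.

The theory $T$ is \emph{linear} if the domain of every definable function into $M$ has a finite definable partition on whose pieces the function is affine. Linearity implies the following condition.
\begin{itemize}
\item[\Loc] Every definable function from a non-empty open subset of $M^n$ to $M$ is affine on some open box.
\end{itemize}
This is a first-order scheme, so it does not depend on the model. It implies that an $A$-definable function is affine near each point of its domain that is generic over $A$, since the exceptional points form an $A$-definable set without interior.

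Call a cell \emph{affine} if all the finite bounding functions used to build it are affine. Call a set \emph{convex} if it is closed under rational convex combinations. An affine map from a convex set to $M$ preserves such combinations, so affine cells are convex by induction. For ordered vector spaces, both the decomposition into such cells and the local affineness of group operations appear in \cite{ES07}. We need the following version.

\begin{lemma}\label{lem_cells}
Assume \Loc{}. Let $(G,\oplus)$ be an infinite $\varnothing$-definable abelian group, and let $f\colon X\to G$ be $\varnothing$-definable, with $X\subseteq M^n$. Then $X$ has a finite partition into $\varnothing$-definable affine cells on which $f$ is affine. In particular, \Loc{} is equivalent to linearity.
\end{lemma}
\begin{proof}
\emph{Step 1: $f$ is affine near every generic point $a\in X$.} Choose a $\varnothing$-definable injection $p\colon U\to G$, with $U$ a non-empty open subset of $M^{\dim G}$. Take $u\in U$ generic over $a$ and put $c=f(a)\oplus p(u)$. The tuple $(a,c)$ has dimension $n+\dim G$ and $c\in G$, so $a$ is generic over $c$. Hence $h(y)=p^{-1}(c\ominus f(y))$ is defined, continuous and affine near $a$, and $h(a)=u$. Also $H(x,v)=f(x)\oplus p(v)$, regarded as a map into the ambient power of $(M,+)$, is affine near the generic point $(a,u)$. In the same sense,
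$$F(x,y)=H(x,h(y))=c\oplus f(x)\ominus f(y)$$
is then affine near $(a,a)$. If $x,y,x',y'$ are near $a$ and $x-y=x'-y'$, it follows that
$$F(x,y)-F(x',y')=F(y,y)-F(y',y')=c-c=0.$$
Thus $f(x)\ominus f(y)$ depends only on $x-y$ near $a$.

\emph{Step 2: if $f$ is locally affine on an open convex cell $Z$, then it is affine on $Z$.} The germ at $0$ of $s\mapsto f(x+s)\ominus f(x)$ is locally constant in $x$. By definable connectedness it is a single germ $\alpha$, and $\alpha(s)\oplus\alpha(t)=2\alpha(\frac{s+t}2)$ for small $s,t$. Hence $f(x)\oplus f(y)\ominus2f(\frac{x+y}2)$ is locally constant on $Z\times Z$. It vanishes on the diagonal, and therefore everywhere.

\emph{Step 3: induction on $n$, for all $G$ at once.} The case $n=0$ is trivial. By Step 1, we can partition $X$ into $\varnothing$-definable cells so that $f$ is locally affine on the open ones. Applying the induction hypothesis to their bases and bounding functions, we may assume that all the cells are affine. Step 2 deals with the open cells. On a non-open cell, some coordinate is an affine function of the preceding ones. Deleting it is an affine bijection onto a subset of $M^{n-1}$, under which affine cells pull back to affine cells. So the induction hypothesis applies again.

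The last assertion follows because every definable function is a fiber of a $\varnothing$-definable one.
\end{proof}

\noindent A \emph{partial endomorphism} is a $\varnothing$-definable map $g$ from an open interval around $0$ to $M$ such that $g(x+y)=g(x)+g(y)$ whenever all three values are defined. Let $D$ be the ring of germs at $0$ of such maps. The next fact is used only in Sections \ref{sec_dp} and \ref{sec_exlin}.

\begin{fact}[{\cite[Theorem 6.1 and Corollary 6.3]{LP93}}]\label{fact_lp}
Suppose that $T$ is linear. Then $D$ is an ordered division ring, and every model of $T$ has arbitrarily large elementary extensions $\nn$ whose ordered group can be made into an ordered $D$-vector space with the following properties. Each partial endomorphism agrees on its domain with multiplication by its germ, and each $\varnothing$-definable set of $\nn$ is definable over $\dcl(\varnothing)$ in this ordered vector space.
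\end{fact}

\subsection{Torsion-Free Abelian Groups}

\begin{theorem}\label{thm_group}
If $T$ is linear, then the group $\VV$ is $\varnothing$-definably isomorphic to $(M^d,+)$.
\end{theorem}
\begin{proof}
Write $\oplus$ for the addition of $\VV$. Parametrize the $d$-dimensional cells of a decomposition of $\VV$ by open subsets of $M^d$, and apply Lemma \ref{lem_cells}. We obtain $\varnothing$-definable affine injections $p_i\colon U_i\to\VV$ $(1\leq i\leq k)$ on open convex cells, whose images $X_i$ are disjoint and cover $\VV$ up to a set of dimension less than $d$.

The set $U_1$ contains arbitrarily long arithmetic progressions with distinct terms, and hence so does $\VV$. Therefore $K$ has characteristic $0$, and $\VV$ is torsion-free. This has two consequences.
\begin{enumerate}[(1)]
\item The map $p_i^{-1}$ is affine, because $p_i(x)\oplus p_i(y)=2p_i(\frac{x+y}2)$ determines $x+y$.
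\item If $u$ and $u\oplus mg$ lie in $X_i$, then so does $u\oplus jg$ for $0\leq j\leq m$. To see this, divide the segment between their preimages into $m$ equal steps. The image is a progression whose difference $g'$ satisfies $mg'=mg$, so $g'=g$.
\end{enumerate}

We claim that some $X_i$ contains a translate of every finite subset of $\VV$. Otherwise, by taking the union of $k$ counterexamples, we find a set $\{g_1,\dots,g_n\}$ with no translate inside any $X_i$. Choose $u\in\VV$ of dimension $d$ over $g_1,\dots,g_n$, and let $q=nk$. For $m\in\{0,\dots,q\}^n$, the point $u\oplus m_1g_1\oplus\dots\oplus m_ng_n$ has dimension $d$, so it lies in some $X_i$; give $m$ the color $i$. By (2), the color changes at most $k-1$ times along each axis-parallel line. Thus at most $n(k-1)q^{n-1}<q^n$ points $m\in\{0,\dots,q-1\}^n$ differ in color from one of their $n$ successors. Any remaining point yields a translate of $\{g_1,\dots,g_n\}$ inside one $X_i$, a contradiction.

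Fix $i$ as in the claim and define
$$\phi(g)=p_i^{-1}(u\oplus g)-p_i^{-1}(u)\qquad\text{for any $u$ with }u,\ u\oplus g\in X_i.$$
By (1), this is a well-defined, $\varnothing$-definable map $\VV\to M^d$. It is additive, as we see by translating $\{0,g,g\oplus h\}$ into $X_i$, and its kernel is trivial. Its image contains the neighborhood $U_i-U_i$ of $0$. So the image is a definable open, hence closed, subgroup of the definably connected group $M^d$, and $\phi$ is onto.
\end{proof}

\section{The Non-Linear Case}

We first extract a family of germs from non-linearity. The lemma is a form of the characterization of linearity by families of curves in \cite{LP93}.

\begin{lemma}\label{lem_germs}
If $T$ is non-linear, then each model has a definable family of functions $f_w\colon M\to M$, with $w$ ranging over an open interval $J$, that tend to $0$ at $0^+$ and have pairwise distinct germs there.
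\end{lemma}
\begin{proof}
By Lemma \ref{lem_cells}, \Loc{} fails. So there is a continuous definable function $g$ on an open box $X\subseteq M^n$ that is affine on no smaller box. For $x\in X$ and $i\leq n$, consider the germ at $0^+$ of $g_{x,i}(t)=g(x_1,\dots,x_i+t,\dots,x_n)-g(x)$.

Suppose that there are only finitely many such germs. After shrinking $X$, there are definable functions $\alpha_i$ such that $g_{x,i}$ has the germ of $\alpha_i$ for all $x\in X$. By definable choice, $g_{x,i}=\alpha_i$ on $(0,\rho(x))$ for all $i$, for some definable $\rho>0$. Shrink $X$ around a point of continuity of $\rho$, so that all values of $\rho$ exceed the side lengths of $X$. Put $\alpha_i(0)=0$ and $\alpha_i(-t)=-\alpha_i(t)$. Changing one coordinate at a time gives $g(y)-g(x)=\sum_i\alpha_i(y_i-x_i)$ on $X$, so $g$ is affine there, a contradiction.

Hence some $i$ gives infinitely many germs. Definable choice provides an infinite definable set of points $x$ with pairwise distinct germs, and this set contains an injective definable image of an interval. Extend the corresponding functions by zero.
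\end{proof}

\noindent Until Section \ref{sec_nec}, assume that $T$ is non-linear and that $T\theta^C$ exists. Let $\mu=|L|+|K|+\aleph_0$, and let $(\mm,\theta)$ be any $\mu^+$-saturated model of $T\theta^C$. Fix a family $(f_w)_{w\in J}$ as above and a definable injection $\iota\colon(-\delta,\delta)\to\VV$, all defined over a finite set $A\subseteq M$. In some $\nn\succ\mm$, take $(z_1,z_2)$ generic over $M$, with both coordinates positive and smaller than every positive element of $M$. For $w\in J^\mm$ put
$$y_w=z_1+f_w(z_2),\qquad u_w=\iota(y_w)\in\VV^\nn.$$

\begin{lemma}\label{lem_seq}
For distinct $w,w'\in J^\mm$ we have $z_1,z_2\in\dcl(A,w,w',u_w,u_{w'})$. Moreover, there are $w_0,w_1,\ldots\in J^\mm$ such that the $u_{w_i}$ are linearly independent over $\VV^\mm$ and, for all $i$,
$$w_i\notin\acl(Aw_0\dots w_{i-1}),\qquad w_i\in\dcl(A,z_2,f_{w_i}(z_2)).$$
\end{lemma}
\begin{proof}
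The function $f_w-f_{w'}$ tends to $0$ at $0^+$ and has a non-zero germ. Hence it is non-zero and strictly monotone on an $Aww'$-definable interval $(0,\epsilon)$. Its value $y_w-y_{w'}$ at $z_2$ therefore determines $z_2$, and then $y_w$ determines $z_1$. This proves the first assertion.

If $u_w$ and $u_{w'}$ were congruent modulo $\VV^\mm$, then $z_1$ and $z_2$ would both lie in $\dcl(My_w)$, contradicting genericity. So \emph{the $u_w$ are pairwise distinct modulo $\VV^\mm$}. Also, $w\mapsto f_w(z_2)$ is injective on $J^\mm$, while as a definable function on $J^\nn$ it has only finitely many infinite fibers. Thus $w\in\dcl(A,z_2,f_w(z_2))$ for all but finitely many $w\in J^\mm$.

Now choose the $w_i$ recursively. A finite-dimensional subspace of $\VV^\nn/\VV^\mm$ has at most $\mu$ elements, and so does the algebraic closure of a finite set. At each stage, therefore, at most $\mu$ values are excluded, whereas $|J^\mm|>\mu$.
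\end{proof}

\subsection{Neostability}\label{sec_neo}

The order gives SOP. Since o-minimal theories are NIP and hence NATP, the NATP clause of Theorem \ref{thmA} is an instance of the following.

\begin{fact}[{\cite[Theorem 4.1]{Chi26b}}]
If $T$ is NATP and satisfies \Hfour{}, then $T\theta^C$ is NATP.
\end{fact}

\noindent Recall that a formula has \TPtwo{} if there is an $\omega\times\omega$ array of its instances in which each row is $2$-inconsistent, while every choice of one instance from each row is consistent.

\begin{theorem}
The theory $T\theta^C$ has \TPtwo{}.
\end{theorem}
\begin{proof}
Choose $0<b_0<b_1<\dots<\delta$ in $M$. In row $i$ and column $j$, place the formula
$$\theta\big(\iota(x_1+f_{w_i}(x_2))\big)\in\iota\big((b_j,b_{j+1})\big)$$
in the variables $x_1,x_2$. The rows are $2$-inconsistent because $\iota$ is injective. Given $\eta\colon\omega\to\omega$, choose elements $c_i\in(b_{\eta(i)},b_{\eta(i)+1})$ in an elementary extension of $\nn$ that are $\dcl$-independent over $N$. The $\iota(c_i)$ are linearly independent over $\VV^\nn$, so the $u_{w_i}$ and $\iota(c_i)$ together are linearly independent over $\VV^\mm$. By Corollary \ref{cor_gen}, we have $\theta(u_{w_i})=\iota(c_i)$ for all $i$ in some elementary extension of $(\mm,\theta)$. There $(z_1,z_2)$ satisfies the formulas chosen by $\eta$.
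\end{proof}

\subsection{Failure of Exchange for the Algebraic Closure}

\begin{theorem}\label{thm_exnonlin}
The exchange property fails for $\acl$.
\end{theorem}
\begin{proof}
By Corollary \ref{cor_gen}, we may arrange that $\theta(u_{w_0})=u_{w_1}$ and $\theta(u_{w_2})=u_{w_3}$. Put $B=Aw_0w_1w_2$ and $y=y_{w_0}\notin M$. By Lemma \ref{lem_seq}, the set $\acl(By)$ contains, in turn,
$$u_{w_0},\quad u_{w_1},\quad z_1\text{ and }z_2,\quad u_{w_2},\quad u_{w_3},\quad f_{w_3}(z_2),\quad w_3.$$
Since $w_3\in M\setminus\acl(B)$, Observation \ref{obs_ex} applies.
\end{proof}

\subsection{Non-Existence of the Model Companion}\label{sec_nec}

Together with Fact \ref{fact_exist}, the next result proves Theorem \ref{thmB}. Its proof does not use non-linearity.

\begin{theorem}\label{thm_nec}
If $T^C_\theta$ has a model companion $T\theta^C$, then $T$ satisfies \Hfour{}.
\end{theorem}
\begin{proof}
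Fix $\psi(x;w)$ with $x$ ranging over $\VV^n$. Fix also a $\varnothing$-definable injection $p\colon U\to\VV$, with $U\subseteq M^d$ open and non-empty, and let $p$ and $\theta$ act on $n$-tuples entrywise. Let $\chi(w)$ be the $L_\theta$-formula
$$\text{``for every open box $B\subseteq U^n$ there is $x$ with $\psi(x;w)$ and $\theta(x)\in p(B)$''.}$$
We claim that, in any $(\mm,\theta)\models T\theta^C$, the formula $\chi(b)$ holds if and only if $\psi(x;b)$ is free.

Suppose that $\psi(x;b)$ is free. Take a solution $u$ in some $\nn\succ\mm$ that is linearly independent over $\VV^\mm$. Given $B$, take $c\in B$ generic over $N$. The entries of $u$ and $p(c)$ are linearly independent over $\VV^\mm$, so Corollary \ref{cor_gen} gives an elementary extension in which $\theta(u)=p(c)$. Hence $\chi(b)$ holds. Conversely, suppose that finitely many hyperplanes $\lambda\cdot x=v$ cover $\psi(x;b)$. Its image under $\theta$ is then covered by the hyperplanes $\lambda\cdot x=\theta(v)$. Their union is $L$-definable of dimension less than $nd$, so it misses some $p(B)$, and $\chi(b)$ fails.

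Freeness is also expressed by a set $\Sigma(w)$ of $L$-formulas, containing one formula for each finite list of coefficient vectors $\lambda$, with the right-hand sides $v$ quantified. By compactness, some finite conjunction $\sigma$ from $\Sigma$ implies $\chi$, and hence all of $\Sigma$, modulo $T\theta^C$. By Lemma \ref{lem_ext}, every model of $T$ embeds elementarily in the reduct of a model of $T\theta^C$. So $\sigma$ is equivalent to $\Sigma$ modulo $T$.
\end{proof}

\section{The Linear Case}

Now let $T$ be linear. By Theorem \ref{thm_group}, we may identify the group $\VV$ with $M^d$. Definable additive maps of $M^d$ are continuous, so the resulting topology, and with it $\GG$, does not depend on the identification. Taking matrix entries identifies $\GG$ with the ring $D^{d\times d}$. It contains $K$ as a subring, and is a $K$-vector space under left multiplication. In particular, $\dim_K\GG=1$ means that $\GG=K$, which forces $d=1$ and $D=K$. We write $e(y)=(y,0,\dots,0)\in\VV$, and $\pi_k$ for the coordinate projections.

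\begin{lemma}\label{lem_h4}
The theory $T$ satisfies \Hfour{}. Hence $T\theta^C$ exists.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_cells}, it suffices to treat the fibers $Z_b\subseteq\VV^n$ of one $\varnothing$-definable affine cell $Z$ in the variables $(w,x)$. We show that either all non-empty fibers are free or none is. The formula $\sigma(w)$ can then be taken to be $Z_w\neq\varnothing$ or $w\neq w$, respectively.

A convex set that is covered by finitely many hyperplanes lies in one of them. Otherwise, take a minimal cover $H_1,\dots,H_k$, a point $x$ of the set lying only in $H_1$, and a point $y$ of the set outside $H_1$. Some $H_j$ contains two points of the rational segment from $x$ to $y$, and hence both $x$ and $y$, which is impossible. Thus a non-empty $Z_b$ is free if and only if no $\lambda\cdot x$ with $\lambda\neq0$ is constant on it.

Suppose that $\lambda\cdot x$ is not constant on $Z_b$. Since $Z_b$ is definably connected, there are arbitrarily close $x,y\in Z_b$ with $\lambda\cdot(y-x)\neq0$. Given $x'\in Z_{b'}$, we have $x'+y-x\in Z_{b'}$ once $y-x$ is small enough. This follows by induction along the coordinates of $Z$: the defining equations persist because the bounding functions are affine, and the strict inequalities persist because they are continuous. So $\lambda\cdot x$ is not constant on $Z_{b'}$ either.
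\end{proof}

\subsection{Neostability}

We use the external characterization of distality \cite[Lemma 2.7]{Sim13}. Let $J=I_1+(a)+I_2$ be an indiscernible sequence, where $I_1$ and $I_2$ are infinite and without endpoints next to $a$. Distality requires that, whenever $I=I_1+I_2$ is indiscernible over a set $U$, so is $J$. NIP will follow from Theorem \ref{thm_dp}.

\begin{theorem}\label{thm_distal}
The theory $T\theta^C$ is distal.
\end{theorem}
\begin{proof}
It suffices to show that $a$ has the same type over $U$ as the members of $I$. Indeed, any finitely many further members of $I$ can be added to $U$ if we shrink $I_1$ and $I_2$ towards $a$.

Call a term $t(x)$ with parameters in $U$ \emph{controlled} if there is a function $s$, definable in $T\theta^C$ without parameters, such that
$$t(c)-t(c')=s(c,c')\qquad\text{for all }c,c'\in J.$$
Since $J$ is indiscernible, a controlled term is weakly monotone along $J$. Its sign is constant on $I$, so it has that same sign at $a$. Differences of controlled terms are controlled.

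\emph{Claim. Let $t=(t_1,\dots,t_n)$ be a tuple of controlled terms, and let $Z$ be a $\varnothing$-definable affine cell with $t(c)\in Z$ for all $c\in I$. Then $t(a)\in Z$, and $F\circ t$ is controlled for every $\varnothing$-definable $F$ that is affine on $Z$.}

The second assertion follows from the first, because $F(x)-F(y)$ is a $\varnothing$-definable function of $x-y$ for $x,y\in Z$. We prove the first by induction on $n$. Put $t'=(t_1,\dots,t_{n-1})$. By induction, $t'(a)$ lies in the base of $Z$, and $t_n-g\circ t'$ is controlled for each finite bounding function $g$ of $Z$. This term has the same sign at $a$ as on $I$, so $t(a)\in Z$.

Now every term is controlled. Variables and parameters are controlled, and applying $r\in R$ preserves this property because $r$ is additive. Given a $\varnothing$-definable $F$ and a controlled tuple $t$, use Lemma \ref{lem_cells} to partition $M^n$ into affine cells on which $F$ is affine. By indiscernibility over $U$, one cell contains $t(c)$ for all $c\in I$, so $F\circ t$ is controlled by the claim.

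Finally, let $\varphi$ be an $L$-formula, and partition both $\varphi$ and its negation into affine cells. The claim shows that $\varphi(t(a))\leftrightarrow\varphi(t(c))$ for every tuple of terms $t$ and every $c\in I$. We conclude by Lemma \ref{lem_qe}.
\end{proof}

\subsection{dp-Ranks}\label{sec_dp}

A \emph{pattern of depth $\mu$} in the variables $y$ consists of formulas $\phi_\alpha(y;b_{\alpha,j})$, for $\alpha<\mu$ and $j<\omega$, with the following property. For each $\eta\colon\mu\to\omega$, some value of $y$ satisfies exactly those formulas with $j=\eta(\alpha)$. The dp-rank of a theory is the supremum of the depths of patterns in one variable. A theory in which these depths are bounded is NIP, and o-minimal theories have dp-rank $1$ \cite{Sim15}. Subadditivity then gives the following.

\begin{fact}[{\cite[Corollary 4.2]{KOU13}}]\label{fact_dp}
An o-minimal theory has no pattern of depth $n+1$ in $n$ variables.
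\end{fact}

\noindent Fix $K$-bases $\{1\}\sqcup\mathcal R$ of $R$ and $\{1\}\sqcup\mathcal D$ of $\GG$, and represent each $\gamma\in\mathcal D$ by a $\varnothing$-definable function. Let $(\mm,\theta)\models T\theta^C$ be sufficiently saturated, and choose $\epsilon>0$ in $M$ such that all these functions are additive on $(-\epsilon,\epsilon)^d$.

\begin{lemma}\label{lem_ind}
Let $\mm\prec\mm_1$, and let $v_i\in(0,\epsilon)^d$ be jointly generic over $M_1$. Then the vectors $v_i$ and $\gamma v_i$ $(\gamma\in\mathcal D)$ are linearly independent over $\VV^{\mm_1}$.
\end{lemma}
\begin{proof}
In a linear relation, the summands involving $v_i$ add up to $\beta(v_i)$, where $\beta$ is a $K$-combination of $1$ and members of $\mathcal D$. The value $\beta(v_i)$ is definable over $M_1$ and the other $v_j$, and $v_i$ is generic over this set. So $\beta$ is constant near $v_i$. By additivity it vanishes near $0$, and hence all its coefficients are zero.
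\end{proof}

\begin{theorem}\label{thm_dp}
Let $\kappa=\dim_KR$ if $\GG=K$, and $\kappa=\max\{\aleph_0,\dim_K\GG,\dim_KR\}$ otherwise. Every completion of $T\theta^C$ has dp-rank $\kappa$, and is therefore NIP.
\end{theorem}
\begin{proof}
\emph{Lower bound.} Following \cite{Chi26c}, let $\mathcal W$ be the set of words $r_n\gamma_{n-1}r_{n-1}\cdots\gamma_1r_1$, where $n\geq1$, $r_i\in\mathcal R$ and $\gamma_i\in\mathcal D$. Since $\mathcal R\neq\varnothing$, we have $1+|\mathcal W|=\kappa$ in both cases. Choose disjoint open intervals $I_0,I_1,\ldots\subseteq(0,\epsilon)$ in $\mm$. We claim that the row $(y\in I_j)_{j<\omega}$ and the rows $(w(e(y))\in I_j^d)_{j<\omega}$, for $w\in\mathcal W$, form a pattern.

Given a choice of one column in each row, take $y\notin M$ in the chosen interval. Then take points $v_w$ in the chosen boxes, jointly generic over a model containing $M$ and $y$. By Lemma \ref{lem_ind}, the vectors $e(y)$, $v_w$ and $\gamma v_w$ are linearly independent over $\VV^\mm$. Corollary \ref{cor_gen}, with $\mathcal S=\mathcal R$, lets us arrange that
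$$r(e(y))=v_r,\qquad r(\gamma v_w)=v_{r\gamma w}\qquad(r\in\mathcal R,\ \gamma\in\mathcal D,\ w\in\mathcal W).$$
Then $w(e(y))=v_w$ for every word $w$, as required.

\emph{Upper bound.} Suppose that some model $(\mm,\theta)$ contains a pattern of depth greater than $\kappa$, together with all its witnesses. Write its formulas as in Lemma \ref{lem_qe}. Take a large $\nn\succ\mm$ as in Fact \ref{fact_lp}, and extend the $R$-module structure to $N^d$ by Lemma \ref{lem_ext}(i). The formulas keep their truth values on $M$, and now both $R$ and $\GG=D^{d\times d}$ act on all of $N^d$, agreeing on $K$. Let $S$ be the ring of additive maps that they generate.

As a left $K$-vector space, $S$ has a spanning set $\mathcal B$ of size at most $\kappa$. If $\GG=K$, then $S=R$ and this is clear. Otherwise, take all finite products of members of $\mathcal R\cup\mathcal D\cup\{1\}$. Their span is closed under left multiplication by any $g$ in $R$ or $\GG$, because for $\lambda\in K$ the product $g\lambda$ is again a $K$-combination of basis elements.

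Let $\Lambda=\{\pi_1\circ s\circ e:s\in S\}$. This set contains the identity and is closed under sums. Since $\GG$ contains the matrix units, $\Lambda$ is also closed under composition on the left with elements of $D$ and with the matrix entries of any $r\in R$. It is spanned over $D$ by the maps $\pi_k\circ s\circ e$ with $k\leq d$ and $s\in\mathcal B$. There are at most $\kappa$ of these, as $d=1$ when $\kappa$ is finite.

By quantifier elimination for ordered $D$-vector spaces and induction on terms, each term $t(y,z)$ has the form $\ell(y)+h(z)$, with $\ell\in\Lambda$, on each of finitely many pieces. The pieces are given by sign conditions on expressions of the same form. Hence each formula $\phi_\alpha(y;z)$ of the pattern is equivalent to
$$\phi'_\alpha\big(\ell_1(y),\dots,\ell_n(y);h(z)\big),$$
where $\phi'_\alpha$ is a formula of ordered $D$-vector spaces, $h$ is a tuple of functions, and the $\ell_i$ belong to the spanning set. If $\kappa$ is finite, all rows can use the same list $\ell_1,\dots,\ell_n$, with $n\leq\kappa$. If $\kappa$ is infinite, there are at most $\kappa$ finite lists, so infinitely many rows use the same one. Either way, the ordered vector space $N$ has a pattern of depth $n+1$ in $n$ variables, contradicting Fact \ref{fact_dp}.
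\end{proof}

\subsection{Exchange for the Algebraic Closure}\label{sec_exlin}

\begin{theorem}\label{thm_exlin}
In each completion of $T\theta^C$, the operator $\acl$ has the exchange property if and only if $\GG=K$ and $R$ is a field.
\end{theorem}
\begin{proof}
Suppose first that $\GG=K$, so that $\VV=M$ and $D=K$. By Fact \ref{fact_lp}, $\dcl(B)$ is the $K$-span of $B\cup\dcl(\varnothing)$. By Lemma \ref{lem_qe}, $\acl(B)$ is therefore the $R$-span of $B\cup\dcl(\varnothing)$. If $R$ is a field, exchange follows.

In each remaining case we find $a\in M\setminus\acl(\varnothing)$ and, in an elementary extension, an element $y\notin M$ with $a\in\acl(y)$. Observation \ref{obs_ex} then applies.

\emph{Case 1: $d>1$.} Take any $a\in M\setminus\acl(\varnothing)$, and take $(y,y')$ generic over $M$. The vectors $e(y)$ and $(y',0,\dots,0,a)$ are linearly independent over $\VV^\mm$. By Corollary \ref{cor_gen}, we can make $\theta$ send the first to the second.

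\emph{Case 2: $d=1$ and $\GG\neq K$.} Take $a$ as before, $\gamma\in\mathcal D$, and $y\in(0,\epsilon)$ outside $M$. By Lemma \ref{lem_ind} and Corollary \ref{cor_gen}, we can arrange that $\theta(y)=\gamma y+a$. This is the equation used in \cite{Chi26c}.

\emph{Case 3: $\GG=K$ and $R$ has a non-zero non-unit $r$.} Then $r\notin K$. By Corollary \ref{cor_gen} with $\mathcal S=\{r\}$, after enlarging $\mm$ there is $b\in M$ with $a:=r(b)\notin\acl(\varnothing)$. Embed the module $\VV^\mm\oplus R/rR$ linearly over $\VV^\mm$ in the vector space of an elementary extension, and apply Lemma \ref{lem_ext}. This yields $c\notin M$ with $r(c)=0$. The element $y=b+c$ lies outside $M$ and satisfies $r(y)=a$.
\end{proof}

\end{document}
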